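# Cycle counts of random regular graphs: the threshold for Poisson approximation in total variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For fixed $r$, the numbers of cycles of lengths $3,\dots,r$ in a uniformly random $d$-regular graph on $n$ vertices are approximately independent and Poisson distributed. For fixed $d\ge3$, the approximation was known to remain valid in total variation for $r$ up to about $\frac23\log_{d-1}n$, and the point at which it breaks down was not known. In this paper, the threshold is shown to be $2\log_{d-1}n-\Theta(\log\log n)$. Close to the threshold, a typical edge lies on $n^{1-o(1)}$ of the cycles being counted. The proof uses Stein's method, with the generator of a Markov jump process as Stein operator. The smoothness that the method needs is obtained by splitting an almost independent Poisson vector off from the cycle counts.

## 1 Introduction

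Poisson approximation for the cycles of a random regular graph goes back to Bollobás (1980) and Wormald (1981). Fix $d\ge3$, let $nd$ be even, and let $C_j$ be the number of cycles of length $j$ in a uniformly chosen simple $d$-regular graph on $n$ labelled vertices. They showed that, for fixed $r$, the counts $C_3,\dots,C_r$ converge jointly to independent Poisson random variables with means
$$\lambda_j:=(d-1)^j/(2j).$$
These counts influence much else in the graph, including linear statistics of the eigenvalues and the number of Hamilton cycles (Janson, 1995). It is therefore natural to let $r$ grow with $n$, and to ask when
$$D_n(r):=d_{TV}\Big(\mathcal L(C_3,\dots,C_r),\ \bigotimes_{j=3}^r\mathrm{Po}(\lambda_j)\Big)$$
tends to zero.

McKay, Wormald & Wysocka (2004) proved that it does so if $(d-1)^{2r-1}=o(n)$. This is the range in which the cycles are unlikely to share edges, and they speculated that the approximation fails beyond it. Johnson (2015) showed otherwise. Combining switchings with Stein's method, he obtained $D_n(r)=O(\sqrt r\,(d-1)^{3r/2-1}/n)$; see also Johnson (2014), and Dumitriu, Johnson, Pal & Paquette (2013) for the permutation model. These results allow $d$ to grow, a case that is not considered here. For fixed $d$, they reach lengths of about $\frac12\log_{d-1}n$ and $\frac23\log_{d-1}n$ respectively. As far as we know, the second range has not been extended, and the location of the threshold has remained open.

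We show in Theorem 5.1 that there are constants $C$ and $K$, depending only on $d$, such that
$$D_n(r)\le C(\log n)^K\big\{(d-1)^r/n^2\big\}^{1/80},\tag{1.1}$$
and that
$$D_n(r)\to1\quad\text{if}\quad r^2(d-1)^r/n^2\to\infty.\tag{1.2}$$
The threshold is thus at $r=2\log_{d-1}n-\Theta(\log\log n)$. The main assertion is (1.1). Some breakdown is to be expected from the work of Garmo (1999), whose limit laws for the number of cycles of a single large length are built from the numbers of short cycles.

The chief difficulty appears once $r$ exceeds $\log_{d-1}n$. A typical edge then lies on many of the cycles, and even a single switching changes the larger counts by much more than one. The counts no longer move in unit steps, yet approximation in total variation has to be accurate at the level of individual lattice points.

Our approach is adapted from Barbour, Luczak & Xia (2018). They approximate an integer valued random vector $W$ by the equilibrium distribution of a Markov jump process, using its generator as Stein operator. Since the test functions are indicators of arbitrary sets, they work only with first and second differences of the solutions of the Stein equation, and terms of higher order have to be absorbed by the smoothness of $\mathcal L(W)$. Their source of smoothness is a Poisson process of jumps, split off from the rest of the process. The dependence between the two parts is controlled through the second moment of a likelihood ratio.

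Here, the reference process is the multivariate immigration–death process of Barbour (1988), and $W$ is the vector of cycle counts. The task is to find a Poisson component in $W$. To do so, we mark $m$ edges at random, where $m$ grows slowly, and write
$$W=V+S,$$
where $S$ counts the cycles that use a marked edge. We show in Theorem 3.6 that, *given all the unmarked edges*, $S$ is close in total variation to a fixed product of Poisson distributions. This is proved in two steps. First, the numbers of paths joining the ends of the marked edges are shown to be almost independent and Poisson. A second moment bound for a likelihood ratio then shows that the random pairing of these ends is by itself enough to make $S$ almost Poisson.

The integration by parts formula for the Poisson distribution can then be applied to $S$ alone. Because the marked edges are chosen at random, the result is an approximate Stein identity for $W$, in which no third differences occur.

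Section 2 contains the estimates for paths that are used throughout. The Poisson component is constructed in Section 3, and Stein's method is applied to $W$ in Section 4. The threshold is deduced in Section 5. The proofs of three lemmas are deferred to Section 6.

## 2 The analysis of the pairing model

### 2.1 Main definitions

We work in the pairing model of Bollobás (1980). Write $q:=d-1$ and $N:=nd$. Take $N$ *points*, divided into $n$ *vertices* of $d$ points each, and let $G$ be a uniformly random partition of the points into pairs, called *edges*. The partner of the point $x$ is denoted by $Gx$. For a set $F$ of disjoint pairs, $\mathbb P_F$ and $\mathbb E_F$ refer to the distribution conditional on $F\subset G$, and a point is *covered* by $F$ if it belongs to one of its pairs.

A *path of order $j$ from $x$ to $y$* is a sequence of points $(u_1,v_1,\dots,u_j,v_j)$ with $u_1=x$ and $v_j=y$, such that $u_k$ and $v_k$ are distinct points of the same vertex, and the $j$ vertices are distinct. Its edges are the pairs $v_ku_{k+1}$, $1\le k<j$, and it is *present* if they all belong to $G$. Let $P_j(x,y)$ be the number of such paths that are present. Adding the pair $yx$ to the edges of the path gives a *$j$-cycle*. Thus 1-cycles are loops and 2-cycles are double edges.

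From now on, $C_j$ denotes the number of $j$-cycles in $G$, and $W:=(C_1,\dots,C_r)$. Given $C_1=C_2=0$, the pairing defines a uniformly random simple $d$-regular graph. Let $c_j(x)=P_j(x,Gx)$ be the number of $j$-cycles containing the point $x$, and let $c_j(x,y)$ be the number containing both $x$ and $y$. Then
$$\sum_xc_j(x)=2jC_j,\qquad\sum_yc_j(x,y)=2jc_j(x).$$

We assume that $n$ is large and that $r\le\lceil2\log_qn\rceil$, and we set
$$\nu_j:=q^j/N,\qquad\rho:=q^{r/2}/n.$$
For $1\le j\le r$, we have
$$n^{-1}\le\rho=O(1),\qquad\nu_j\le\rho^2n,\qquad1\le\lambda_j=N\nu_j/(2j)\le(\rho n)^2.\tag{2.1}$$
All implied constants depend only on $d$. We write $A=\tilde O(B)$ if $|A|\le C(\log n)^KB$ for some such constants $C$ and $K$. The symbol $\delta_{ij}$ is the Kronecker delta, and $e_j$ is the $j$-th coordinate vector.

Counting the possible paths gives
$$\sum_yP_j(x,y)\le q^j,\qquad\mathbb E\sum_yP_j(x,y)=q^j\prod_{k=1}^{j-1}\frac{N-kd}{N-2k+1}=q^j\{1+\tilde O(n^{-1})\}.\tag{2.2}$$
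Dividing this expectation by $N-2j+1$, to allow for the closing edge, gives
$$\mathbb Ec_j(x)=\nu_j\Big\{1-\frac{(q-1)j^2}{2N}+O(j/n)\Big\}.\tag{2.3}$$
The deterministic bound in (2.2) is used together with the identity $|t|=2t_+-t$. For a random variable $Y$ and a constant $b$, this shows that
$$Y\le b+R\ \text{ and }\ R\ge0\quad\Longrightarrow\quad\mathbb E|Y-b|\le2\mathbb ER+|\mathbb EY-b|.\tag{2.4}$$

### 2.2 Conditional expectations of path counts

The first lemma shows that conditioning on a few edges hardly increases the expected number of further paths. It is important that the leading constant is exactly 1. The use of random walks to count paths is in the spirit of Broder & Shamir (1987).

**Lemma 2.1.** *Let $F$ be a set of $f$ disjoint pairs, with $2f+2j<N$, and let $x$ and $y$ be points. Under $\mathbb P_F$, each of the following has expectation at most $q^j/(N-2f-2j)$:*

*(i) the number of present paths of order $j$ from $x$ to $y$ that have an edge outside $F$;*

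*(ii) the number of present paths of order $j$ from $Gx$ to $y$ for which either the edge at $x$ or some edge of the path is outside $F$.*

*For $y=x$, the number in (ii) is the number of $j$-cycles through $x$ that are not contained in $F$.*

*Proof.* For (i), let $v_ku_{k+1}$ be the last edge of the path that is not in $F$. Call $(u_1,\dots,v_k)$ the head and $(u_{k+1},\dots,v_j)$ the tail. The tail is a path of order $t=j-k$ ending at $y$, its edges are in $F$, and its first point is not covered by $F$.

Consider the random walk that starts at $y$ and chooses uniformly one of the other $q$ points of its current vertex. If that point is covered by $F$, it crosses the edge of $F$ and repeats; otherwise it stops. A given tail of order $t$ is traced backwards by this walk with probability $q^{-t}$, and different tails correspond to disjoint events. Hence $\sum q^{-t}\le1$, the sum being over all possible tails.

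In any pairing, at most $q^{j-t}$ heads of order $j-t$ are present. Given $F$ and the head, the edge joining it to a given tail is present with probability at most $1/(N-2f-2j)$. Summing over the tails proves (i).

For (ii), put $v_0:=x$, and regard $v_0u_1$ as an additional first edge; it is distinct from the edges of the path. The same argument applies, with $0\le k<j$. ∎

**Lemma 2.2.** *For all points $x,y$ and all $i,j\le r$,*
$$\mathbb E\{c_j(x)c_i(y)\}\le\nu_i\nu_j\{1+\tilde O(n^{-1})\}+\delta_{ij}\mathbb Ec_j(x,y).\tag{2.5}$$
*Furthermore,*
$$\mathbb E(c_j(x)-\nu_j)^2\le\nu_j\{1+\tilde O(\rho)\},\qquad\mathbb EC_j^2=O(\lambda_j^2).\tag{2.6}$$
*If $y$ is chosen uniformly from the points other than $x$, independently of $G$, then*
$$\mathbb Ec_j(x,y)^2\le\frac{2j}{N-1}\,\mathbb Ec_j(x)^2=\tilde O(\rho\nu_j).\tag{2.7}$$

*Proof.* Apply Lemma 2.1(ii), with $F$ a $j$-cycle through $x$. The only cycle contained in $F$ is $F$ itself, so summing over $F$ and using (2.3) gives (2.5).

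Taking $y=x$ and $i=j$ gives $\mathbb E(c_j(x)-\nu_j)^2\le\nu_j+\tilde O((\nu_j+\nu_j^2)/n)$, and the first part of (2.6) follows from (2.1). Summing (2.5) over $x$ and $y$ gives $\mathbb EC_j^2=O(\lambda_j^2+\lambda_j)$, and hence the second part. For (2.7), use $\sum_yc_j(x,y)^2\le c_j(x)\sum_yc_j(x,y)=2jc_j(x)^2$. ∎

### 2.3 Switchings

For distinct points $x$ and $y$, write $x':=Gx$ and $y':=Gy$. If $xy\notin G$, let $G^{xy}$ be obtained from $G$ by replacing $xx'$ and $yy'$ with $xy$ and $x'y'$. If $xy\in G$, let $G^{xy}:=G$.

**Lemma 2.3.** *(i) Let $F$ be a set of $f$ disjoint pairs covering neither $x$ nor $y$. Under $\mathbb P_F$, the pairing $G^{xy}$ has distribution $\mathbb P_{F\cup\{xy\}}$. Given $G^{xy}$, each of its edges outside $F\cup\{xy\}$ is the edge $x'y'$ with probability $2/(N-2f-1)$.*

*(ii) Let $(x,y)$ be a uniformly random ordered pair of distinct points, independent of $G$. Then $(G^{xy},x,x')$ has the same distribution as $(G,x,y)$. If $C_i'$ and $c_i'$ denote the counts in $G^{xy}$, then*
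$$C_i'-C_i=\{c_i'(x)+c_i'(x')-c_i'(x,x')\}-\{c_i(x)+c_i(y)-c_i(x,y)\}.\tag{2.8}$$

*Proof.* A pairing containing $F\cup\{xy\}$ has $N-2f-1$ preimages containing $F$: itself, and one for each orientation of each of its edges outside $F\cup\{xy\}$. This proves (i). For (ii), the map $(G,x,y)\mapsto(G^{xy},x,x')$ is an involution. The two brackets in (2.8) count the cycles created and destroyed, except when $y=x'$, in which case they are equal. ∎

## 3 Splitting off a Poisson component

### 3.1 The Stein equation

Let $I$ be a finite set, and let $\theta_\alpha>0$ for $\alpha\in I$. The immigration–death process on $\mathbb Z_+^I$ with generator
$$\mathcal Ah(w):=\sum_{\alpha\in I}\big\{\theta_\alpha(h(w+e_\alpha)-h(w))+w_\alpha(h(w-e_\alpha)-h(w))\big\}$$
has equilibrium distribution $\bigotimes_\alpha\mathrm{Po}(\theta_\alpha)$. Write $\Delta_\alpha g(w):=g(w+e_\alpha)-g(w)$, and let $\|\cdot\|$ denote the supremum norm. Let $\mathcal G_\alpha$ be the set of functions $g\colon\mathbb Z_+^I\to\mathbb R$ such that
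$$\|g\|\le\min\{1,2\theta_\alpha^{-1/2}\},\qquad\|\Delta_\beta g\|\le L(\theta_\alpha\theta_\beta)^{-1/2}\quad\text{for all }\beta\in I,\tag{3.1}$$
where $L:=2\{1+\log^+(2\max_\beta\theta_\beta)\}$. In our applications, $L=O(\log n)$.

The next lemma is essentially due to Barbour (1988); a proof is given in Section 6.1.

**Lemma 3.1.** *For any bounded random vector $X$ in $\mathbb Z_+^I$,*
$$d_{TV}\Big(\mathcal L(X),\bigotimes_\alpha\mathrm{Po}(\theta_\alpha)\Big)\le\sum_\alpha\sup_{g\in\mathcal G_\alpha}\big|\mathbb E\{\theta_\alpha g(X+e_\alpha)-X_\alpha g(X)\}\big|.\tag{3.2}$$

We also need to control second moments on unlikely events. Higher moments are too large to be of use for this. Instead, we combine a sharp variance bound with approximation in total variation.

**Lemma 3.2.** *Suppose that $\mu\ge1$, that $\mathbb E(X-\mu)^2\le\mu(1+\eta)$, and that $d_{TV}(\mathcal L(X),\mathrm{Po}(\mu))\le\varepsilon$. Then, for any event $A$,*
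$$\mathbb E\{(X-\mu)^2\mathbf 1_A\}\le\mu\big\{\eta+2\sqrt{\varepsilon+\mathbb P(A)}\big\}.$$

*Proof.* On an extension of the probability space, take $Y\sim\mathrm{Po}(\mu)$ with $\mathbb P(X\ne Y)\le\varepsilon$, and put $B:=A\cup\{X\ne Y\}$. Then
$$\mathbb E\{(X-\mu)^2\mathbf 1_B\}=\mathbb E(X-\mu)^2-\mathbb E\{(Y-\mu)^2\mathbf 1_{B^c}\}\le\mu\eta+\mathbb E\{(Y-\mu)^2\mathbf 1_B\}.$$
Now use the Cauchy–Schwarz inequality and $\mathbb E(Y-\mu)^4=3\mu^2+\mu\le4\mu^2$. ∎

### 3.2 Paths between fixed points

Let $M$ be a set of $m\le n^{1/4}$ disjoint pairs, and let $U$ be the set of their $2m$ points. Suppose that these points lie in distinct vertices. Call a path joining two points of $U$ *admissible* if it visits no other vertex that meets $U$. Such a path has no edge in $M$.

For $\alpha=(\{a,b\},j)$, with $a,b\in U$ distinct and $1\le j\le r$, an *$\alpha$-path* is an admissible path of order $j$ joining $a$ and $b$; here we identify a path with its reverse. Let $X_\alpha$ be the number of $\alpha$-paths present, and set $\theta_\alpha:=\nu_j$.

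The means $\theta_\alpha$ can be almost as large as $n$. Nonetheless, unit steps are available for these counts, because a switching in the *middle* of a path disturbs few other paths between points of $U$.

**Proposition 3.3.** *Under $\mathbb P_M$, we have $d_{TV}\big(\mathcal L(X),\bigotimes_\alpha\mathrm{Po}(\theta_\alpha)\big)=\tilde O(m^4\rho)$.*

*Proof.* There are $\tilde O(m^2)$ indices, so it is enough to show that each term in (3.2) is $\tilde O(m^2\rho)$. Fix $\alpha=(\{a,b\},j)$ and $g\in\mathcal G_\alpha$. If $j=1$, then $X_\alpha=0$, and the term is at most $\nu_1=O(\rho)$. For $j\ge2$, counting the $\alpha$-paths gives
$$\mathbb E_MX_\alpha=q^j\,\frac{\prod_{k=0}^{j-3}(N-2md-kd)}{\prod_{k=1}^{j-1}(N-2m-2k+1)}=\nu_j\{1+\tilde O(m/n)\}.$$

For an $\alpha$-path $\gamma$, written from $a$ to $b$, let $xy$ be its edge $v_ku_{k+1}$ with $k=\lfloor j/2\rfloor$, and let $\gamma^-$ be the set of its other edges. Put $N':=N-2m-2j+3$. By Lemma 2.3(i),
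$$\mathbb E_M\{X_\alpha g(X)\}=\frac1{N'}\sum_\gamma\mathbb E_M\big\{\mathbf 1[\gamma^-\subset G]\,g(X(G^{xy}))\big\}.$$
The number $Y$ of $\alpha$-paths with $\gamma^-\subset G$ is at most $q^j$, and $\mathbb E_MY=N'\mathbb E_MX_\alpha$. Hence, from (2.4), $\mathbb E_M|Y/N'-\nu_j|=\tilde O(m\nu_j/n)$. Using (3.1), the term in (3.2) is therefore at most
$$\tilde O(m\rho)+\tilde O(1)\sum_\beta q^{(j-i)/2}\max_\gamma\mathbb E_{M\cup\gamma^-}\big|X_\beta(G^{xy})-X_\beta(G)-\delta_{\alpha\beta}\big|,\tag{3.3}$$
where $i$ denotes the order associated with $\beta$. We show that the expectation in (3.3) is at most
$$\delta_{\alpha\beta}/N'+\tilde O\big(q^{i-j/2}/n+q^i/n^2\big).\tag{3.4}$$
On multiplication by $q^{(j-i)/2}$, this becomes $\tilde O(\rho+\rho^2)$, and the proposition follows.

The event $xy\in G$ contributes the first term in (3.4). Off this event, the absolute value in (3.3) is at most the sum of three quantities:

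- the number of $\beta$-paths other than $\gamma$ in $G$ having an edge at $x$ or $y$;
- the number of $\beta$-paths other than $\gamma$ in $G^{xy}$ that use $xy$;
- the number of $\beta$-paths in $G^{xy}$ that use $x'y'$.

By Lemmas 2.3(i) and 2.1(i), the third has expectation $O((i/N)(q^i/N))$. For the first two, take $F=M\cup\gamma^-$ or $F=M\cup\gamma$, and $z\in\{x,y\}$. It is enough to bound the expected number, under $\mathbb P_F$, of present $\beta$-paths other than $\gamma$ having an edge at $z$.

Such a path consists of a path $\gamma_1$ from $z$ to one of the two endpoints, and of a part $\gamma_2$ made up of the edge at $z$ and a path from $Gz$ to the other endpoint. The orders of the two pieces sum to $i$. The only vertices of $\gamma$ that meet $U$ are its ends. Hence, if either piece has all its edges in $F$, its path is one of the two halves of $\gamma$, and has order at least $\lfloor j/2\rfloor$. If both pieces do, the whole path is $\gamma$, which is excluded.

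If exactly one piece has all its edges in $F$, Lemma 2.1 applied to the other gives an expected number $O(q^{i-j/2}/n)$. If neither does, apply Lemma 2.1(i) to $\gamma_1$, and then Lemma 2.1(ii) to $\gamma_2$, with $F\cup\gamma_1$ in place of $F$. This is permissible because the two pieces have no edge in common. Summing over the order of $\gamma_1$ gives $O(iq^i/n^2)$, which establishes (3.4). ∎

Conditioning on $Gx$, which lies in a different vertex from $x$ with probability $1-O(n^{-1})$, and taking $m=1$, we obtain in particular
$$d_{TV}\big(\mathcal L(c_i(x)),\mathrm{Po}(\nu_i)\big)=\tilde O(\rho),\qquad1\le i\le r.\tag{3.5}$$

### 3.3 Cycles through randomly marked edges

From here until Theorem 4.3, we assume that $\rho\le(\log n)^{-15}$, and define
$$m:=\lceil\rho^{-1/5}\rceil,\qquad\mu_j:=m\nu_j,\qquad\pi:=\bigotimes_{j=1}^r\mathrm{Po}(\mu_j).$$
Thus $(\log n)^3\le m\le n^{1/4}$.

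Given $G$, let $M$ be a uniformly random set of $m$ of its edges, which we call *marked*. Let $U$ be the set of their points, and let $H:=G\setminus M$. Then $U$ is a uniformly random set of $2m$ points and, given $H$, the set $M$ is a uniformly random pairing of $U$. Let $V$ be the vector of cycle counts of $H$, and let $S:=W-V$.

Every $j$-cycle has the same chance of containing a marked edge, so that
$$\mathbb E(S_j\mid G)=p_jC_j,\qquad p_j=\frac{2mj}N\{1+\tilde O(m/n)\}=\frac{\mu_j}{\lambda_j}\{1+\tilde O(m/n)\}.\tag{3.6}$$
Let $B_j$ be the number of $j$-cycles that contain a marked edge and have a vertex incident with a second marked edge. At most $dr$ edges are incident with the vertices of a given cycle, and so
$$\mathbb EB_j=\tilde O(\mu_jm/n)=\tilde O(m^2\rho^2).\tag{3.7}$$

**Lemma 3.4.** *For $1\le j\le r$,*
$$\mathbb ES_j=\mu_j\{1+\tilde O(m/n)\},\qquad\mathbb E(S_j-\mu_j)^2\le\mu_j\{1+\tilde O(m\rho)\}.$$

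*Proof.* The first statement follows from (3.6) and (2.3). For the second, $S_j$ is at most the sum, over the marked edges, of the number of $j$-cycles through the edge. By (2.5), each summand has second moment at most $(\nu_j+\nu_j^2)\{1+\tilde O(n^{-1})\}$. Summing (2.5) over $x$ and $y$ shows that the product of two different summands has expectation at most $\nu_j^2\{1+\tilde O(n^{-1})\}+\tilde O(\nu_j/n)$. Hence
$$\mathbb ES_j^2\le(\mu_j+\mu_j^2)\{1+\tilde O(m/n)\}.$$
Since $m/n\le m\rho$ and $\mu_jm/n\le m^2\rho^2\le m\rho$, the result follows. ∎

Proposition 3.3 concerns the randomness in $H$, whereas we need to hold $H$ fixed. The next lemma, proved in Section 6.2, allows us to do so. For an array $\xi=(\xi_{ab})$ of vectors in $\mathbb Z_+^r$, indexed by the unordered pairs in $U$, let $Q_\xi$ be the distribution of $\sum_{ab\in M}\xi_{ab}$ when $\xi$ is fixed and $M$ is a uniformly random pairing of $U$.

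**Lemma 3.5.** *If the $\xi_{ab}$ are independent, each with distribution $\bigotimes_j\mathrm{Po}(\nu_j)$, then $\mathbb E\,d_{TV}(Q_\xi,\pi)=\tilde O(m^{-1/2})$.*

**Theorem 3.6.** *We have $\mathbb E\,d_{TV}\big(\mathcal L(S\mid H),\pi\big)=\tilde O(\rho^{1/10})$.*

*Proof.* Let $E$ be the event that the points of $U$ lie in distinct vertices, so that $\mathbb P(E^c)=O(m^2/n)$. On $E$, the array $X$ of Section 3.2 is a function of $H$; write $X_{ab}:=(X_{(\{a,b\},j)},\,1\le j\le r)$. If also $B_j=0$ for all $j$, then $S=\sum_{ab\in M}X_{ab}$. Hence
$$\mathbb E\,d_{TV}(\mathcal L(S\mid H),\pi)\le\mathbb P(E^c)+\sum_j\mathbb EB_j+\mathbb E\{\mathbf 1_E\,d_{TV}(Q_X,\pi)\}.$$
The distance in the last term is a function of $X$ with values in $[0,1]$. Given $U$, Proposition 3.3 thus allows $X$ to be replaced by the Poisson array $\xi$, at a cost of $\tilde O(m^4\rho)$. By (3.7) and Lemma 3.5, the total is
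$$\tilde O\big(m^2/n+m^2\rho^2+m^4\rho+m^{-1/2}\big)=\tilde O(\rho^{1/10}).\qquad∎$$

## 4 Stein's method for the cycle counts

We now apply Lemma 3.1 to $W$, with $\theta_j=\lambda_j$. Fix $j\le r$ and $g\in\mathcal G_j$, and define
$$T_j(g):=\mathbb E\{\lambda_jg(W+e_j)-C_jg(W)\}=\lambda_j\mathbb E\Delta_jg(W)-\mathbb E\{(C_j-\lambda_j)g(W)\}.$$
From (3.1) and (2.1),
$$\lambda_j\|g\|\le2\rho n,\qquad\|\Delta_ig\|=\tilde O\big((\lambda_i\lambda_j)^{-1/2}\big).\tag{4.1}$$
The argument depends on whether the expected number $\mu_j$ of marked $j$-cycles is at least one.

### 4.1 The longer cycles

**Lemma 4.1.** *If $\mu_j\ge1$, then $T_j(g)=\tilde O(\rho^{1/40})$.*

*Proof.* By Theorem 3.6, we can construct a vector $\Xi$, having distribution $\pi$ given $H$, such that $\mathbb P(S\ne\Xi)=\tilde O(\rho^{1/10})$. Given $H$, let $(M',\Xi')$ be an independent copy of $(M,\Xi)$. Define $S'$ and $B_j'$ from $H\cup M'$ as $S$ and $B_j$ are defined from $H\cup M$. Then $W$ and $V+S'$ form an exchangeable pair, in the sense of Stein (1986). We evaluate $\mathbb E\{(S_j-S_j')g(W)\}$ in two ways.

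We first condition on $G$. Writing $P_j^H$ for the path counts in $H$, we have
$$S_j'\le\sum_{ab\in M'}P_j^H(a,b)+B_j'.$$
Each pair in $U$ belongs to $M'$ with probability $\omega:=1/(2m-1)$. The pairs in $M$ satisfy $\sum_{ab\in M}P_j^H(a,b)\le S_j$. There are $2m(m-1)=m(1-\omega)/\omega$ other pairs. Given $G$, one of these, chosen at random, is uniformly distributed among the pairs of points lying in different edges. By (2.2), its path count has conditional expectation at most $q^j/(N-2)$. Hence
$$\mathbb E(S_j'\mid G)-\omega p_jC_j\le(1-\omega)\mu_j\frac N{N-2}+\mathbb E(B_j'\mid G).$$
The left hand side has expectation $(1-\omega)\mathbb ES_j$. So (2.4), (3.7) and Lemma 3.4 give
$$\mathbb E\big|\mathbb E(S_j'\mid G)-\omega p_jC_j-(1-\omega)\mu_j\big|=\tilde O(\mu_jm/n).$$
Combining this with (3.6) and (4.1), we obtain
$$\frac{\lambda_j}{\mu_j}\mathbb E\{(S_j-S_j')g(W)\}=(1-\omega)\mathbb E\{(C_j-\lambda_j)g(W)\}+\tilde O(m\rho).\tag{4.2}$$

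We now condition on $H$. Let $\lfloor\mu\rfloor$ be the vector with components $\lfloor\mu_i\rfloor$, and define
$$\varphi(s):=g(V+s)-g(V+\lfloor\mu\rfloor).$$
Since $\mathbb E(S_j-S_j'\mid H)=0$, we have
$$\mathbb E\{(S_j-S_j')g(W)\}=\mathbb E\{(S_j-S_j')\varphi(S)\}.$$
Integration by parts for the Poisson distribution gives
$$\mathbb E\{(\Xi_j-\Xi_j')\varphi(\Xi)\}=\mu_j\mathbb E\Delta_jg(V+\Xi).$$
The variables $(S_j-S_j')\varphi(S)$ and $(\Xi_j-\Xi_j')\varphi(\Xi)$ agree off the event $A:=\{S\ne\Xi\}\cup\{S'\ne\Xi'\}$, which has probability $\tilde O(\rho^{1/10})$. Because $\mu_j\ge1$, Lemmas 3.2 and 3.4 show that
$$\mathbb E\{(Z-\mu_j)^2\mathbf 1_A\}=\tilde O(\mu_j\rho^{1/20})\quad\text{for each }Z\in\{S_j,S_j',\Xi_j,\Xi_j'\}.$$

For every $i$, we have $(\mu_i-\lfloor\mu_i\rfloor)^2\le\mu_i$. So, by Lemma 3.4, both $S_i-\lfloor\mu_i\rfloor$ and $\Xi_i-\lfloor\mu_i\rfloor$ have second moment $\tilde O(\mu_i)$. In view of (4.1), the $L^2$ norms of $\varphi(S)$ and $\varphi(\Xi)$ are thus
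$$\tilde O\Big(\lambda_j^{-1/2}\sum_i(\mu_i/\lambda_i)^{1/2}\Big)=\tilde O\big(\{m/(n\lambda_j)\}^{1/2}\big).$$
We apply the Cauchy–Schwarz inequality on $A$, and note that $\lambda_j/\mu_j=O(n/m)$. This gives
$$\frac{\lambda_j}{\mu_j}\mathbb E\{(S_j-S_j')g(W)\}=\lambda_j\mathbb E\Delta_jg(V+\Xi)+\tilde O(\rho^{1/40}).\tag{4.3}$$

Finally, $\lambda_j\|\Delta_jg\|=\tilde O(1)$. Hence replacing $V+\Xi$ by $W$ in (4.3) costs $\tilde O(\rho^{1/10})$, and dividing by $1-\omega$ costs $\tilde O(1/m)$. Comparison with (4.2) proves the lemma. ∎

### 4.2 The shorter cycles

If $\mu_j<1$, the error in Theorem 3.6 may exceed $\mu_j$ itself. For these lengths, we use a single switching instead. Its effect on the longer cycles is controlled by (3.5).

**Lemma 4.2.** *If $\mu_j<1$, then $T_j(g)=\tilde O(\rho^{1/20})$.*

*Proof.* We have $\nu_j<1/m$, and hence $\mathbb Ec_j(x)^2=O(\nu_j)$, by (2.5). Take $(x,y)$ as in Lemma 2.3(ii), let $W'$ be the vector of cycle counts of $G^{xy}$, and put $Y:=P_j(x,y)$.

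A path from $x$ to $y$ uses neither the edge at $x$ nor that at $y$. It therefore survives the switching, and is closed by $xy$, so that $Y\le c_j'(x)$. By (2.2) and (2.3), both $Y$ and $c_j'(x)$ have expectation $\nu_j\{1+\tilde O(n^{-1})\}$. Hence
$$\frac{\nu_j}{\lambda_j}\mathbb E\{C_jg(W)\}=\mathbb E\{c_j(x)g(W)\}=\mathbb E\{c_j'(x)g(W')\}=\mathbb E\{Yg(W')\}+\tilde O(\nu_j\|g\|/n).$$
Also, $\mathbb E(Y\mid G)\le q^j/(N-1)$, so that (2.4) gives
$$\mathbb E\{Yg(W+e_j)\}=\nu_j\mathbb Eg(W+e_j)+\tilde O(\nu_j\|g\|/n).$$
From (4.1), it follows that
$$|T_j(g)|\le\tilde O(\rho)+\tilde O(1)\sum_{i=1}^r(\nu_i\nu_j)^{-1/2}\,\mathbb E\{Y|C_i'-C_i-\delta_{ij}|\}.\tag{4.4}$$
By (2.8), the absolute value in (4.4) is at most
$$|c_i(x)-\nu_i|+|c_i(y)-\nu_i|+c_i(x,y)+c_i'(x,x')+|c_i'(x')-\nu_i|+|c_i'(x)-\delta_{ij}-\nu_i|.$$
We bound the expectation of $Y$ times each of these six terms.

For the first, average over $y$ using (2.2), and then apply (2.6). This gives $\tilde O(\nu_j\nu_i^{1/2})$. The second is treated in the same way, averaging over $x$.

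For the third and fourth, the Cauchy–Schwarz inequality, $Y\le c_j'(x)$ and (2.7) give $\tilde O((\rho\nu_i\nu_j)^{1/2})$.

For the fifth, $Y\le c_j'(x)$ and Lemma 2.3(ii) give the bound
$$\mathbb E\{c_j(x)|c_i(y)-\nu_i|\}\le\frac{2j}{N-1}\mathbb E\{C_j|c_i(y)-\nu_i|\}=\tilde O(\nu_j\nu_i^{1/2}),$$
by the Cauchy–Schwarz inequality and (2.6).

The sixth similarly contributes at most $\mathbb E\{c_j(x)|c_i(x)-\delta_{ij}-\nu_i|\}$. If $\nu_i<1$, this is at most
$$\mathbb E\{c_j(x)(c_i(x)-\delta_{ij})\}+\nu_i\mathbb Ec_j(x)=O(\nu_i\nu_j)=O(\nu_j\nu_i^{1/2}),$$
by (2.5). If $\nu_i\ge1$, then $i\ne j$. In this case, we apply Lemma 3.2 to $c_i(x)$, using (2.6) and (3.5), with the event $A:=\{c_j(x)\ne0\}$, which has probability $O(1/m)$. This gives the bound
$$\{\mathbb Ec_j(x)^2\}^{1/2}\big[\mathbb E\{(c_i(x)-\nu_i)^2\mathbf 1_A\}\big]^{1/2}=\tilde O\big((\nu_i\nu_j)^{1/2}m^{-1/4}\big).$$

Each summand in (4.4) is thus $\tilde O(\nu_j^{1/2}+\rho^{1/2}+m^{-1/4})=\tilde O(\rho^{1/20})$. ∎

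### 4.3 Total variation approximation

**Theorem 4.3.** *For each $d\ge3$, there are constants $C$ and $K$ such that, in the pairing model, for all $n\ge3$ with $nd$ even and all $r\ge1$,*
$$d_{TV}\Big(\mathcal L(C_1,\dots,C_r),\bigotimes_{j=1}^r\mathrm{Po}(\lambda_j)\Big)\le C(\log n)^K\big\{(d-1)^r/n^2\big\}^{1/80}.$$

*Proof.* The right hand side is $C(\log n)^K\rho^{1/40}$. If $n$ is large and $\rho\le(\log n)^{-15}$, the bound follows from Lemmas 3.1, 4.1 and 4.2, since $r=O(\log n)$. In all other cases, it exceeds 1 if $C$ and $K$ are large enough. ∎

## 5 Application: the threshold for random regular graphs

We now return to simple graphs. For the negative half of the result, we need a refinement of (2.6), which is proved in Section 6.3.

**Lemma 5.1.** *For $3\le j\le\lceil2\log_qn\rceil$, we have $\operatorname{Var}c_j(x)=O(\nu_j+j\nu_j^2/n)$.*

**Theorem 5.1.** *Fix $d\ge3$. There are constants $C$ and $K$ such that, for all $n>d$ with $nd$ even and all $r\ge3$,*
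$$D_n(r)\le C(\log n)^K\big\{(d-1)^r/n^2\big\}^{1/80}.$$
*On the other hand, if $r=r(n)$ satisfies $r^2(d-1)^r/n^2\to\infty$, then $D_n(r)\to1$.*

*Proof.* For probability measures $P$ and $Q$ and an event $A$ having positive probability under both,
$$d_{TV}\big(P(\cdot\mid A),Q(\cdot\mid A)\big)\le2d_{TV}(P,Q)/Q(A).$$
Apply this to the two distributions in Theorem 4.3, with $A$ the event that the first two coordinates vanish. Its Poisson probability is the constant $e^{-\lambda_1-\lambda_2}$, and the first statement follows. Theorem 4.3 with $r=2$ also shows that $\mathbb P(C_1=C_2=0)$ is bounded away from zero for large $n$.

For the second statement, put $j:=\min\{r,\lceil2\log_qn\rceil\}$, so that $j^2q^j/n^2\to\infty$ and $j\to\infty$. In the pairing model, (2.3) gives
$$b:=\lambda_j-\mathbb EC_j\sim\frac{(q-1)jq^j}{4N}.$$

To bound the variance, we use the fact that the random walk on the permutations of $N$ objects generated by a uniformly random transposition has spectral gap $2/(N-1)$ (Diaconis & Shahshahani, 1981). A uniform pairing is the image of a fixed pairing under a uniform permutation of the points. Applying a random transposition to $G$ gives a pairing with the same conditional distribution as the pairing $G^{xy}$ of Lemma 2.3(ii). Hence
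$$\operatorname{Var}C_j\le\tfrac14(N-1)\,\mathbb E(C_j'-C_j)^2.$$
In (2.8), the four counts $c_j'(x)$, $c_j'(x')$, $c_j(x)$ and $c_j(y)$ have the same distribution. Their means therefore cancel, and Lemma 5.1 and the inequality in (2.7) give $\mathbb E(C_j'-C_j)^2=O(\nu_j+j\nu_j^2/n)$. It follows that
$$\frac{\operatorname{Var}C_j}{b^2}=O\Big(\frac{n^2}{j^2q^j}+\frac1j\Big)\to0,\qquad\frac{\lambda_j}{b^2}=O\Big(\frac{n^2}{j^3q^j}\Big)\to0.$$
By Chebyshev's inequality, $\mathbb P(C_j\le\lambda_j-b/2)\to1$, and this remains true after conditioning on $C_1=C_2=0$. The same event has probability tending to zero under $\mathrm{Po}(\lambda_j)$. ∎

**Remark 5.2.** Thus there is a constant $K'$, depending on $d$, such that $D_n(r)\to0$ if $r\le2\log_qn-K'\log_q\log n$. In the other direction, $D_n(r)\to1$ if $r\ge2\log_qn-(2-\varepsilon)\log_q\log n$ for some fixed $\varepsilon>0$. The argument does not determine the exact coefficient of $\log_q\log n$, and no attempt has been made to optimize the exponent $1/80$. The negative statement refers to the classical means $\lambda_j$.

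## 6 Technicalities

### 6.1 Proof of Lemma 3.1

Let $f$ be the indicator of a subset of $\mathbb Z_+^I$, and let $\bar f$ be its mean under $\bigotimes_\alpha\mathrm{Po}(\theta_\alpha)$. Let $Z_w$ be the process with generator $\mathcal A$, started at $w$. As in Barbour (1988), the function
$$h(w):=-\int_0^\infty\{\mathbb Ef(Z_w(t))-\bar f\}\,dt$$
solves $\mathcal Ah=f-\bar f$. An additional initial individual survives to time $t$ with probability $e^{-t}$, independently of the rest of the process. Hence
$$\Delta_\alpha h(w)=-\int_0^\infty e^{-t}\,\mathbb E\Delta_\alpha f(Z_w(t))\,dt,\qquad\Delta_\alpha\Delta_\beta h(w)=-\int_0^\infty e^{-2t}\,\mathbb E\Delta_\alpha\Delta_\beta f(Z_w(t))\,dt.$$

Put $\tau:=1-e^{-t}$. The immigrants alive at time $t$ form an independent summand of $Z_w(t)$, with distribution $\bigotimes_\alpha\mathrm{Po}(\tau\theta_\alpha)$. By Proposition A.2.7 of Barbour, Holst & Janson (1992),
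$$\sum_l|\mathrm{Po}(\theta)\{l\}-\mathrm{Po}(\theta)\{l-1\}|=2\max_l\mathrm{Po}(\theta)\{l\}\le\theta^{-1/2}.$$
Summing by parts, and splitting the Poisson variable into two independent halves if $\alpha=\beta$, we find that
$$|\mathbb E\Delta_\alpha f(Z_w(t))|\le\min\{1,(\tau\theta_\alpha)^{-1/2}\},\qquad|\mathbb E\Delta_\alpha\Delta_\beta f(Z_w(t))|\le\min\{4,2\tau^{-1}(\theta_\alpha\theta_\beta)^{-1/2}\}.$$
Since $e^{-t}dt=d\tau$, integration gives $\|\Delta_\alpha h\|\le\min\{1,2\theta_\alpha^{-1/2}\}$ and $\|\Delta_\alpha\Delta_\beta h\|\le L(\theta_\alpha\theta_\beta)^{-1/2}$.

Define $g_\alpha(w):=\Delta_\alpha h(w-e_\alpha)$ if $w_\alpha\ge1$, and $g_\alpha(w):=\Delta_\alpha h(w)$ if $w_\alpha=0$. Then $g_\alpha\in\mathcal G_\alpha$, and
$$\mathcal Ah(w)=\sum_\alpha\{\theta_\alpha g_\alpha(w+e_\alpha)-w_\alpha g_\alpha(w)\}.$$
Taking expectations at $w=X$ proves the lemma. ∎

### 6.2 Proof of Lemma 3.5

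We bound the second moment of the likelihood ratio $Q_\xi(s)/\pi(s)$ by means of a collision probability, much as in the leftover hash lemma of Impagliazzo, Levin & Luby (1989).

Let $\Lambda:=\{0,\dots,n^2\}^r$. Since $\mu_j\le n$, Markov's inequality gives $\pi(\Lambda^c)\le r/n$. Because $\mathbb EQ_\xi(s)=\pi(s)$, the Cauchy–Schwarz inequality gives
$$\mathbb E\,d_{TV}(Q_\xi,\pi)\le\frac rn+\Big\{\sum_{s\in\Lambda}\frac{\operatorname{Var}Q_\xi(s)}{\pi(s)}\Big\}^{1/2}.\tag{6.1}$$

Let $M$ and $M'$ be independent uniform pairings of $U$, independent of $\xi$, and let $\Xi$ and $\Xi'$ be the corresponding sums. Then $\mathbb EQ_\xi(s)^2=\mathbb P(\Xi=\Xi'=s)$. Put $k:=|M\cap M'|$ and $t:=k/m$. Given $M$ and $M'$, the $r$ coordinates are independent. In coordinate $j$, the variable $\Xi_j'$ is obtained by thinning $\Xi_j\sim\mathrm{Po}(\mu_j)$ with retention probability $t$, and adding an independent $\mathrm{Po}((1-t)\mu_j)$ variable. Thus
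$$\mathbb E\{(1+z)^{\Xi_j'}e^{-\mu_jz}\mid\Xi_j,M,M'\}=(1+tz)^{\Xi_j}e^{-\mu_jtz}.$$
Comparing powers of $z$ shows that this transition kernel has eigenvalues $t^l$, $l\ge0$. The eigenfunctions are the Charlier polynomials $\psi_{jl}$, which we normalize to form an orthonormal basis of $L^2(\mathrm{Po}(\mu_j))$, with $\psi_{j0}=1$. For $t<1$, we therefore have
$$\kappa_t(s):=\mathbb P(\Xi'=s\mid\Xi=s,M,M')=\pi(s)\prod_{j=1}^r\sum_{l\ge0}t^l\psi_{jl}(s_j)^2.$$
In particular, $\kappa_t(s)\ge\pi(s)$ and $\sum_s\kappa_t(s)=(1-t)^{-r}$. For all $t$, we have $\kappa_t(s)\le1$. Since $(1-t)^{-1}\le e^{2t}$ for $t\le1/2$, it follows that
$$\sum_{s\in\Lambda}\frac{\operatorname{Var}Q_\xi(s)}{\pi(s)}=\mathbb E\sum_{s\in\Lambda}\{\kappa_t(s)-\pi(s)\}\le\mathbb Ee^{2rk/m}-1+|\Lambda|\,\mathbb P(k>m/2).\tag{6.2}$$

For $1\le l\le m$,
$$\mathbb E\binom kl=\frac{\binom ml}{(2m-1)(2m-3)\cdots(2m-2l+1)}\le\frac1{l!}.$$
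Hence $\mathbb Ee^{2rk/m}\le\exp(e^{2r/m}-1)=1+O(r/m)$, and $\mathbb P(k>m/2)\le1/\lceil m/2\rceil!$. As $\log|\Lambda|=O((\log n)^2)$ and $m\ge(\log n)^3$, the right hand side of (6.2) is $O(r/m)$. Substituting into (6.1) completes the proof. ∎

### 6.3 Proof of Lemma 5.1

Let $F$ be a $j$-cycle containing $x$, and let $y$ be the partner of $x$ in $F$. Under $\mathbb P_F$, the other $j$-cycles through $x$ correspond to the present paths of order $j$ from $x$ to $y$ that have an edge outside $F$. We repeat the proof of Lemma 2.1(i), counting the heads more carefully.

There are $q-1$ possible tails of each order $t$, $1\le t<j$. The expected number of heads of order $k$ is $q^kh_k$, where $h_k$ is defined as follows. A walk starts at $x$, and repeatedly chooses uniformly another point of its current vertex and crosses the edge of $G$ at that point. Then $h_k$ is the probability, under $\mathbb P_F$, that its first $k$ vertices are distinct. Thus
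$$\mathbb E_F\{c_j(x)-1\}\le\frac{q^j}{N-4j}\sum_{t=1}^{j-1}(q-1)q^{-t}h_{j-t}.\tag{6.3}$$

Let $s\ge1$ be the number of vertices that the walk visits before first taking an edge outside $F$. This has a geometric distribution, so that $\mathbb Es=O(1)$. From then on, reveal the edges of $G$ as the walk uses them.

For $1\le u\le k-s-1$, consider the event that the next $u$ steps lead to distinct vertices off $F$, and that the following step returns to one of these $u$ vertices. At the time of that step, these vertices have $(q-1)u$ unmatched points, other than the one from which the step is made. Given $s$, the event therefore has probability at least $\{1-O(j^2/n)\}(q-1)u/N$. These events are disjoint, and each implies a repetition among the first $k$ vertices.

The sum of the relevant values of $u$ is at least $\frac12(k^2-3ks)$, an inequality that is trivially true if $s\ge k$. Hence, uniformly for $k<j$,
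$$h_k\le1-\frac{(q-1)k^2}{2N}+O(j/n).$$
Now $(j-t)^2\ge j^2-2jt$, and the weights $(q-1)q^{-t}$, $t\ge1$, form a probability distribution with bounded mean. So (6.3) and (2.3) give
$$\mathbb E_F\{c_j(x)-1\}\le\nu_j\Big\{1-\frac{(q-1)j^2}{2N}+O(j/n)\Big\}=\mathbb Ec_j(x)\,\{1+O(j/n)\}.$$
Multiplying by $\mathbb P(F\subset G)$ and summing over $F$, we obtain
$$\mathbb E\{c_j(x)(c_j(x)-1)\}\le(\mathbb Ec_j(x))^2\{1+O(j/n)\},$$
from which the lemma follows. ∎
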